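\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MB}{\mathcal M_{\mathrm{B}}}
\newcommand{\dd}{\mathbf d}
\newcommand{\cir}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
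\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimal diagrams of irregular connections on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douçot's diagram of a connection on the Riemann sphere is invariant under $\SL_2(\C)$, but it changes under Möbius transformations and rank one twists. We obtain invariants for the group generated by all these operations, for arbitrary singularities and formal monodromies. A non-rigid irreducible connection whose rank cannot be lowered by one Fourier step or one middle convolution is shown to have the least rank in its whole orbit, and to be unique up to steps that preserve the rank. As a consequence each orbit has a canonical Cartan lattice, contained in the root lattices of all its diagrams. We also show that the minimal diagram, when there is one, is unique outside an explicit family, and we classify formal data up to these operations and deformations.
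\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with Boalch's programme \cite{Bo2} of classifying wild nonabelian Hodge spaces by diagrams of Dynkin type. In genus zero, the most general construction is that of Douçot \cite{D1}, which extends those of \cite{CB,Bo1,BY}. It assigns a diagram $\Gamma(V)$ and a dimension vector $\dd$ to every algebraic connection $V$ on a Zariski open subset of $\Pbb^1=\C\cup\{\infty\}$. For irreducible $V$, the main results of \cite{D1} are
\begin{equation}\label{eq:source}
\dim\MB(V)=2-(\dd,\dd),\qquad \Gamma(A\cdot V)=\Gamma(V)\quad\text{for all }A\in\SL_2(\C).
\end{equation}
Here $\MB(V)$ is the wild character variety, $(\cdot,\cdot)$ is the Cartan form on the root lattice $Q(V)$ of the diagram, and $\SL_2(\C)$ acts through automorphisms of the Weyl algebra, among them the Fourier transform $F$.

The group that matters for the classification is much larger than $\SL_2(\C)$. Following \cite{D2}, call \emph{basic operations} the Fourier transform, the Möbius transformations, and the twists by rank one connections. They generate a group containing $\SL_2(\C)$ and the middle convolutions, and an \emph{orbit} will mean an orbit under this group. The diagram is not constant on orbits, since it depends on the point $\infty$ and on the twist. This leads to three questions, raised in \cite[\S1.1]{D3} (see also \cite[\S5.2]{Ar}). If one lowers the rank as in the Katz--Deligne--Arinkin algorithm, where does the process stop? Is the stopping point a global minimum of the rank, or only a local one? Does it give a well-defined minimal version of the diagram?

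We answer these questions. Rigid irreducible connections form a single orbit \cite{Ar}, so in the statements below \emph{connections are irreducible and non-rigid}, that is $\dim\MB>0$. There is no other hypothesis. A connection $V$ is \emph{minimal} if it has the least rank in its orbit, and \emph{balanced} if both $V$ and $FV$ are minimal. Our first result extends \eqref{eq:source} to the full group.

\begin{theorem}\label{thm:lattice}
The algorithm of \S\ref{sec:construction} attaches to the formal data of $V$ an even lattice $\Lambda_{\min}(V)$ and a vector $\dd\in\Lambda_{\min}(V)$, independent of all choices, with the following properties.
\begin{enumerate}
\item $(\Lambda_{\min}(\Phi V),\dd)\cong(\Lambda_{\min}(V),\dd)$ for every composite $\Phi$ of basic operations.
\item For every $V'$ in the orbit of $V$ there is an isometric embedding $\Lambda_{\min}(V)\hookrightarrow Q(V')$ sending $\dd$ to the dimension vector. In particular $\dim\MB(V')=2-(\dd,\dd)$.
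\item If $V'$ is balanced, this embedding is an isomorphism.
\end{enumerate}
\end{theorem}

Next we ask for the diagram itself. Call two connections \emph{similar} if, after a Möbius transformation and a twist, they have exactly the same irregular class and their formal monodromies define the same partitions (see \S\ref{sec:formal}). Say that $V$ is of \emph{two-pole type} if, after a Möbius transformation and a twist, it is singular only at $0$ and $\infty$, with all slopes $\leq 1$.

\begin{theorem}\label{thm:diagram}
Each orbit falls under exactly one of the following cases.
\begin{enumerate}
\item[(a)] It has no balanced connection. Then all its minimal connections are similar.
\item[(b)] It has balanced connections, none of two-pole type. Then they all have the same diagram and dimension vector.
\item[(c)] It has a balanced connection of two-pole type. Then its balanced connections have finitely many diagrams, all with a negative loop. The number of these diagrams can be arbitrarily large.
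\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, every minimal connection becomes balanced after a Möbius transformation and a twist.
\end{theorem}

Thus in case (a) the whole minimal irregular class is an invariant, up to Möbius transformations and twists. In case (b) there is a canonical \emph{minimal diagram}. Case (c) shows why Theorem \ref{thm:lattice} is stated for a lattice without a preferred basis. Both theorems rest on a normal form for the connections themselves. Reduced connections and elementary steps are defined in \S\ref{sec:construction}.

\begin{theorem}\label{thm:normal}
\begin{enumerate}
\item A connection is minimal if and only if it is reduced, that is, satisfies the inequalities \eqref{eq:reduced}.
\item Two minimal connections in the same orbit are related by a sequence of elementary steps that all preserve the rank, followed by a Möbius transformation and a twist.
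\end{enumerate}
\end{theorem}

This also yields a complete discrete invariant. The \emph{shape} of a connection is its fission forest \cite{BDR}, which records its irregular class up to admissible deformation, together with its partitions.

\begin{corollary}\label{cor:complete}
The set $\mathfrak F(V)$ of shapes of the minimal connections in the orbit of $V$ is finite, and depends only on the shape of $V$. One has $\mathfrak F(V)=\mathfrak F(V')$ if and only if $V$ and $V'$ are joined by a chain of connections in which consecutive terms have the same shape or differ by a basic operation.
\end{corollary}

We do not address whether inequivalent shapes can have isomorphic wild character varieties.

\medskip

The closest earlier results are the following.

1) Katz \cite{Ka}, Deligne and Arinkin \cite{Ar} reduced rigid connections to rank one. Our steps have the two forms used in \cite{Ar}, and the first part of our local inequality (Lemma \ref{lem:local}) is essentially the estimate behind that algorithm. We allow a Fourier step even where the rule of \cite{Ar} would prescribe a convolution. This is necessary (see \S\ref{sec:examples}).

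2) For Fuchsian systems \cite{CB} and unramified equations \cite{Hi}, middle convolutions act as reflections in a Weyl group, whose fundamental region provides normal forms. This does not control chains of operations passing through ramified connections.

3) Rains \cite{Ra1,Ra2} obtained normal forms from the Weyl group of a rational surface. His equivalences also turn differential equations into difference equations, and the least order found in this way can be much smaller than the least rank of a connection (see \S\ref{sec:examples}).

4) Douçot described the shapes occurring in one $\SL_2(\C)$-orbit \cite{D2}. He also proved that there are no false minima for the ramification order of a \emph{single} Stokes circle \cite{D3}. With several circles, a Fourier transform can simplify one of them and complicate another. We deal with this by studying the kernel of a composite operation instead of following the circles one at a time. The idea is modelled on Noether's inequality for plane Cremona transformations.

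\subsection{The construction}\label{sec:construction}

Let $P,H$ be formal connections at a point, and let $\ell$ be one of rank one, with exponential factor $q_\ell$. Put
\begin{align*}
\delta(P,H)&=\Irr\Hom(P,H)+\rk P\,\rk H-\dim\Hom_\nabla(P,H),\\
\varphi(\ell,H)&=\sum_v\max\bigl(1,\slope(v-q_\ell)\bigr),
\end{align*}
where $v$ runs over the $\rk H$ exponential factors of $H$. Note that $\delta\geq0$ and $\varphi(\ell,H)\geq\rk H$. If $V$ has formal type $V_a$ at $a\in\Pbb^1$, set
\[
\delta_a=\min_\ell\delta(\ell,V_a),\qquad \varphi_a=\min_\ell\varphi(\ell,V_a).
\]

\begin{definition}
A connection $V$ of rank $n$ is \emph{reduced} if
\begin{equation}\label{eq:reduced}
\sum_a\delta_a\geq2n,\qquad\text{and}\qquad \varphi_b+\sum_{a\neq b}\delta_a\geq 2n\quad\text{for all }b\in\Pbb^1.
\end{equation}
\end{definition}

An \emph{elementary step} consists of a Möbius transformation and a twist, followed by a middle convolution or by $F$ (see \S\ref{sec:steps}). If the first inequality fails, a convolution step lowers the rank. If the second fails, a Fourier step does. After finitely many steps we reach a reduced connection $V_{\mathrm{red}}$, and we set $\Lambda_{\min}(V)=\Lambda(V_{\mathrm{red}})$. Here $\Lambda(\cdot)$ is the lattice obtained by letting the multiplicities in the formal data take arbitrary integer values, subject to having the same rank at all points (Definition \ref{def:lattice}).

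\subsection{Organisation of the paper}

Section 2 relates the Cartan form to an Euler characteristic. Section 3 describes the elementary steps. Section 4 introduces kernels and proves Theorem \ref{thm:normal}. Section 5 deduces the results on lattices, diagrams and shapes, and Section 6 gives examples. Two lemmas of Section 4 are proved in the appendices.

\section{Formal data and Cartan forms}

\subsection{Formal data}\label{sec:formal}

We identify connections that agree on a dense open set. The exponential factors of $V_a$ are Puiseux polynomials without constant term in $x^{-1}$, where $x$ is a local coordinate at $a$. The slope of such a polynomial is its degree in $x^{-1}$, with $\slope(0)=0$. A Stokes circle $I=\cir{q}_a$ is a Galois orbit of exponential factors. It has $\beta_I$ elements and irregularity $\alpha_I=\beta_I\slope(q)$. For circles at the same point, put $A_{IJ}=\sum_{q\in I,\,q'\in J}\slope(q-q')$.

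Each circle has a multiplicity $n_I$ in $V$, and a formal monodromy $T_I$ of size $n_I$. The nonzero numbers
\[
m_{I,c,j}=\dim\ker(T_I-c)^j-\dim\ker(T_I-c)^{j-1}\qquad(c\in\C^*,\ j\geq1)
\]
are the \emph{parts} of $V$ on $I$, and they form a partition of $n_I$. If $W$ has parts $m'$, then $\dim\Hom_\nabla(V_a,W_a)=\sum m_{I,c,j}\,m'_{I,c,j}$, summed over the circles at $a$. The circles of $V$ together with their partitions form the \emph{profile} of $V$. Two connections are similar when they have the same profile after a Möbius transformation and a twist. The numbers $\delta_a,\varphi_a$ depend only on the profile, because a largest part on $I$ is the dimension of an eigenspace of $T_I$.

For $a\neq\infty$, call $m_{\cir{0}_a,1,1}$ the \emph{trivial part} at $a$; it may be zero. The \emph{modified} formal data of \cite{D1} are obtained by restricting the monodromy $T$ of each $\cir{0}_a$, $a\neq\infty$, to the image of $T-1$. On profiles, this deletes the trivial parts. We write $\breve n_I$ and $\breve m$ for the modified multiplicities and parts.

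We identify an irreducible connection with its minimal extension, a simple holonomic module over the Weyl algebra $A_1$. The other simple holonomic modules are the \emph{punctual} ones $\Delta_a=A_1/A_1(z-a)$. They have rank $0$, and their modified data consist of $\cir{0}_a$ with multiplicity one and trivial monodromy.

\subsection{The diagram and the Euler form}

The core nodes of $\Gamma(V)$ are the circles with $\breve n_I>0$. The edge multiplicities are $B_{IJ}=b_{IJ}$ for $I\neq J$ and $B_{II}=b_{II}+1$, where $b_{IJ}=b_{JI}$ is given by
\begin{equation}\label{eq:edges}
b_{IJ}=\begin{cases}
A_{IJ}-\beta_I\beta_J & I,J\text{ at }\infty,\\
A_{IJ}-\beta_I\beta_J-\alpha_I\beta_J-\alpha_J\beta_I & I,J\text{ at the same finite point},\\
\beta_I(\alpha_J+\beta_J) & I\text{ at }\infty,\ J\text{ at a finite point},\\
0 & I,J\text{ at distinct finite points}.
\end{cases}
\end{equation}
If the modified parts on $I$ are $u_1\geq\dots\geq u_k$, then $I$ is the first node of a leg with $k$ nodes, of dimensions $d_i=u_i+\dots+u_k$. We always use this marking. Thus the diagram and its dimension vector depend only on the modified profile. By \eqref{eq:edges}, they are unchanged when a polynomial in $z$ is added to all exponential factors at $\infty$.

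For connections $V,W$, put
\begin{equation}\label{eq:product}
V\cdot W=\sum_{a\in\Pbb^1}\delta(V_a,W_a)-2\rk V\rk W.
\end{equation}
This is invariant under Möbius transformations and twists applied to both. By the Euler--Poincaré formula (see \cite{Ar,BE}), it equals $h^1-h^0-h^2$ for the de Rham cohomology of the minimal extension of $\Hom(V,W)$ to $\Pbb^1$. Here $h^0$ and $h^2$ count morphisms $V\to W$ and $W\to V$. Hence
\begin{equation}\label{eq:positive}
V\cdot W\geq0\quad\text{if $V,W$ are irreducible and not isomorphic.}
\end{equation}

\begin{lemma}\label{lem:product}
With primes referring to $W$, we have
\begin{equation}\label{eq:modified}
V\cdot W=\sum_{I,J}b_{IJ}\,\breve n_I\,\breve n'_J-\sum_{I,c,j}\breve m_{I,c,j}\,\breve m'_{I,c,j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n,n'$ be the ranks. The terms of \eqref{eq:modified} involving only circles at $\infty$ add up to $\delta(V_\infty,W_\infty)-2nn'$. At a finite point $a$, put $\alpha=\sum\alpha_I\breve n_I$ and $\beta=\sum\beta_I\breve n_I$, with all sums taken over the circles at $a$. The trivial part of $V$ is $n-\beta$, so
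\begin{align*}
\delta(V_a,W_a)&=\sum A_{IJ}\breve n_I\breve n'_J+(n-\beta)\alpha'+(n'-\beta')\alpha+nn'-(n-\beta)(n'-\beta')-\sum\breve m\breve m'\\
&=\Bigl(\sum A_{IJ}\breve n_I\breve n'_J-\beta\beta'-\alpha\beta'-\alpha'\beta-\sum\breve m\breve m'\Bigr)+n(\alpha'+\beta')+n'(\alpha+\beta).
\end{align*}
The bracket is the contribution to \eqref{eq:modified} of the circles at $a$. The last two terms come from the pairs with one circle at $a$ and the other at $\infty$.
\end{proof}

We use \eqref{eq:modified} to extend the product to punctual modules. Then $\Delta_a\cdot\Delta_a=-2$, and
\begin{equation}\label{eq:rank}
\Delta_a\cdot M=\rk M\quad\text{if $M$ is not singular at $a$.}
\end{equation}

\subsection{The lattice of a connection}

Choose a finite set of points containing $\infty$ and the singularities of $V$. Let $X$ be the set of triples $(I,c,j)$ over these points that index the parts of $V$. For $p,p'\in X$, write $\beta_p$ and $A_{pp'}$ for the numbers attached to their circles, and $p\mid a$ if the circle of $p$ lies at $a$.

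\begin{definition}\label{def:lattice}
$\Lambda(V)$ is the group of $u\in\Z^X$ such that $r(u)=\sum_{p\mid a}\beta_pu_p$ is the same for all the chosen points $a$. It carries the form
\[
(u,u')=2r(u)r(u')-\sum_a\Bigl(\sum_{p,p'\mid a}A_{pp'}u_pu'_{p'}+r(u)r(u')-\sum_{p\mid a}u_pu'_p\Bigr)
\]
and the vector $\dd=(m_p)_{p\in X}$.
\end{definition}

Adding a nonsingular point changes nothing, and $(\dd,\dd)=-V\cdot V$. The pair $(\Lambda(V),\dd)$ depends only on the similarity class of $V$. Call $V$ \emph{full} if its trivial part is nonzero at every finite point.

\begin{lemma}\label{lem:embed}
There is an isometric embedding $\Lambda(V)\hookrightarrow Q(V)$ sending $\dd$ to the dimension vector. It is an isomorphism if $V$ is full.
\end{lemma}

\begin{proof}
On each leg, use the coordinates $u_i=d_i-d_{i+1}$. Since $2\sum d_i^2-2\sum d_id_{i+1}=d_1^2+\sum u_i^2$, the Cartan form in these coordinates is minus the right side of \eqref{eq:modified}. The embedding forgets the coordinates of the trivial parts. It is isometric by the computation in Lemma \ref{lem:product}, which is valid for integers of any sign. Each forgotten coordinate occurs with coefficient $1$ in the rank condition at its point. So the map is injective, and it is surjective when every finite point has such a coordinate.
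\end{proof}

In particular $\Lambda(V)$ is even, and $\dim\MB(V)=2+V\cdot V$. We call a simple module $M$ \emph{rigid} if $M\cdot M=-2$. This includes all simple modules of rank $0$ or $1$.

\section{Action of the basic operations}

\subsection{The Fourier transform}\label{sec:fourier}

We need three known facts.

First, the stationary phase formula (\cite{Ma,Sa}, see \cite[\S3]{D1}). The modified formal data of $FM$ are obtained from those of $M$ by applying a bijection $I\mapsto FI$ to the circles, and multiplying each formal monodromy by a sign depending on the circle. The bijection sends $\cir{0}_a$ to $\cir{-az}_\infty$, and $\cir{az}_\infty$ to $\cir{0}_a$. For any other circle $I=\cir{q}$, write $q$ as a polynomial in $t^{-1}$, where $t^{\beta_I}=x$, and put $z'=dq/dz$. Then $FI$ lies at the limit $a'$ of $z'$ as $t\to0$. A $\beta_{FI}$-th root $t'$ of the local coordinate at $a'$ is a uniformiser of $\C(\!(t)\!)$, and $FI$ is the circle of the polar part in $t'$ of $q-zz'$.

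Second, the resulting rank formula \cite[\S3]{D1}. For an irreducible connection $V$, with $\mathbf 1$ the trivial formal connection,
\begin{equation}\label{eq:rankF}
\rk FV=\sum_{a\neq\infty}\delta(\mathbf 1,V_a)+\varphi(\mathbf 1,V_\infty)-\rk V.
\end{equation}

Third, the invariance theorem in the form proved in \cite[\S\S4--5]{D1}: $b_{FI,FJ}=b_{IJ}$ for any two circles.

It follows from \eqref{eq:modified} that $FM\cdot FN=M\cdot N$ for simple modules $M,N$. Hence the basic operations preserve the class of non-rigid irreducible connections, all of which have rank at least $2$.

\subsection{Elementary steps}\label{sec:steps}

Let $\ell=(\ell_a)_{a\in\Pbb^1}$ be a family of rank one formal connections, trivial for almost all $a$. It comes from a global rank one connection if and only if the sum of its residues is an integer. In that case we call it \emph{resonant}. For $V$ of rank $n$, put
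\[
e(\ell;V)=\sum_a\delta(\ell_a,V_a)-2n,\qquad e_b(\ell;V)=\varphi(\ell_b,V_b)+\sum_{a\neq b}\delta(\ell_a,V_a)-2n.
\]
We call these functions of $V$ \emph{defects}. Thus $V$ is reduced if and only if all its defects are nonnegative.

\begin{itemize}
\item The \emph{Fourier step} with defect $e_b(\ell;\cdot)$ is defined as follows. Move $b$ to $\infty$, and adjust the residue of $\ell_b$ so that $\ell$ comes from a global connection $L$. Set $SV=F(L^{-1}\otimes V)$.
\item The \emph{convolution step} with defect $e(\ell;\cdot)$ is defined for non-resonant $\ell$. Move to $\infty$ a point where $\ell$ and the connections under consideration are nonsingular. Let $L$ have formal type $\ell_a$ at every finite point. Then $L^{-1}\otimes V$ is tame at $\infty$, with a nontrivial scalar monodromy. Set $SV=F^{-1}\bigl(z^\lambda\otimes F(L^{-1}\otimes V)\bigr)$, where $\lambda$ is chosen to turn the corresponding eigenvalue of $F(L^{-1}\otimes V)$ at $0$ into $1$.
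\end{itemize}

\begin{lemma}\label{lem:steps}
Let $V$ be an irreducible connection.
\begin{enumerate}
\item For every elementary step $S$, the difference $\rk SV-\rk V$ is its defect.
\item If $\ell$ comes from a global connection $L\not\cong V$, then $e(\ell;V)\geq0$.
\item For a convolution step with $\rk SV>0$, the trivial parts of $SV$ are those of $L^{-1}\otimes V$ increased by $e(\ell;V)$. If $e(\ell;V)=0$, then $SV$ is similar to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Fourier step, (1) is \eqref{eq:rankF}. For a convolution step, $F(L^{-1}\otimes V)$ has rank $N=\sum\delta(\ell_a,V_a)$ and slopes $\leq1$ at $\infty$. Its only finite singularity is a tame one at $0$. The monodromy there is semisimple, with an eigenvalue $\neq1$ of multiplicity $n$ and the eigenvalue $1$ of multiplicity $N-n$. After the twist by $z^\lambda$, formula \eqref{eq:rankF} gives $\rk SV=N-n$. This proves (1).

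The twist by $z^\lambda$ changes neither the circles at $\infty$ nor their partitions. So $SV$ and $L^{-1}\otimes V$ have the same modified profile at finite points, and both are tame with scalar monodromy at $\infty$. This gives (3). Finally, in (2) we have $e(\ell;V)=L\cdot V$, and \eqref{eq:positive} applies.
\end{proof}

So a non-rigid irreducible connection is reduced if and only if no elementary step lowers its rank. Call a step \emph{optimal} for $V$ if each $\ell_a$ attains the minimum $\delta_a$, except that $\ell_b$ attains $\varphi_b$ in a Fourier step at $b$. If $V$ is not reduced, some optimal step lowers its rank. If $V$ is reduced, every step preserving its rank is optimal.

\section{Invariance of the reduced rank}

\subsection{The kernel of a composite operation}

Let $\xi,\eta$ be indeterminates and let $k$ be an algebraic closure of $\C(\xi,\eta)$. If formal monodromies are described by exponents modulo $\Z$, everything above is algebraic. It therefore holds over $k$, which is abstractly isomorphic to $\C$. Objects defined over $\C\subset k$ will be called \emph{constant}. Constant basic operations act on irreducible connections over $k$, and also on the modules $\Delta_a$ with $a\notin\C$.

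Let $\Phi$ be a composite of constant basic operations. Its \emph{kernel} is the simple module
\[
W=\Phi^{-1}\Delta_\xi,
\]
defined over $\overline{\C(\xi)}$. The next lemma shows in particular that no constant punctual module appears along the way, so that $W$ is well defined.

\begin{lemma}\label{lem:moving}
The modified formal data of $W$ are constant, apart from exactly one \emph{moving circle} $I$, which has multiplicity one. It has one of two forms:
\begin{enumerate}
\item[(i)] $I=\cir{0}_a$ with $a\notin\Pbb^1(\C)$;
\item[(ii)] $I=\cir{q_0+ct^{-1}}_a$, where $a$ and $q_0$ are constant, $t^{\beta_I}=x$, and $c\notin\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
This holds for $\Delta_\xi$. It is preserved by constant twists and Möbius transformations, because at constant points the modified and unmodified data differ only on constant circles, for the eigenvalue $1$.

Consider $F$. It sends constant data to constant data, and it exchanges the circles of form (i) with the circles $\cir{cz}_\infty$, $c\notin\C$, which have form (ii). Let $I=\cir{q}_a$ be any other circle of form (ii). In the notation of \S\ref{sec:fourier}, the point $a'$ is $\infty$, unless $a=\infty$ and $\slope(q)\leq1$. In that case $\beta_I>1$, and $a'$ is the coefficient of $z$ in $q_0$. So $a'$ is always constant.

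Let $\partial=d/d\xi$ act on $\overline{\C(\xi)}$, where its kernel is $\C$, and on the coefficients of Puiseux series. At a constant point, form (ii) means that $\partial q$ has a pole of order exactly one in $t$. Since $dq/dz-z'=0$, the chain rule shows that $\partial(q-zz')$ at fixed $z'$ equals $\partial q$ at fixed $z$. This has a simple pole in the uniformiser $t'$, so $FI$ has form (ii).
\end{proof}

Let $W'=\Phi^{-1}\Delta_\eta$, and let $V$ be a constant non-rigid irreducible connection. We claim that
\begin{equation}\label{eq:kernel}
W\cdot V=\rk\Phi V,\qquad W\cdot W'=0.
\end{equation}
By \eqref{eq:rank}, these are the values of $\Delta_\xi\cdot\Phi V$ and $\Delta_\xi\cdot\Delta_\eta$. So it is enough to see that each operation in $\Phi^{-1}$ preserves the two products. We know this for $F$. For Möbius transformations and twists it follows from \eqref{eq:product} when both modules are connections. If one of them is $\Delta_a$, the other is defined over an algebraically closed subfield not containing $a$. It is therefore nonsingular at $a$, and \eqref{eq:rank} applies.

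\begin{lemma}\label{lem:punctual}
If $W$ is punctual, then $\Phi$ acts on non-rigid irreducible connections as a twist followed by a Möbius transformation.
\end{lemma}

This is proved in Appendix \ref{app:kernel}.

\subsection{A lower bound for the rank}

Let $P$ be an irreducible formal connection of rank $\rho$, with circle $\cir{q}$. Say that $P$ is \emph{remote} from $H$ if $\slope(q-v)\geq1/\rho$ for every exponential factor $v$ of $H$. If $\rho\geq2$, let $s(P)$ be the largest non-integer exponent of $x^{-1}$ in $q$. Let $\ell_P$ be the rank one formal connection with zero residue whose exponential factor is the sum of the terms of $q$ with exponent $>s(P)$.

\begin{lemma}\label{lem:local}
Let $H$ be a formal connection of rank $n$.
\begin{enumerate}
\item Suppose $\rho\geq2$. Then $\delta(P,H)/\rho\geq\varphi(\ell_P,H)$ if $s(P)<2$, and $\delta(P,H)/\rho\geq2n$ if $s(P)>2$.
\item If moreover $P$ is remote from $H$, both bounds can be increased by $n/\rho$.
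\item If $\rho=1$ and $P$ is remote from $H$, then $\delta(P,H)=\varphi(P,H)+n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:local}. The extra term in (2) and (3) is what makes the following global estimate possible.

\begin{proposition}\label{prop:key}
Suppose that the kernel $W$ has rank $r>0$. There are functions $e_1,\dots,e_r$, each of them zero or a defect attached to constant data, such that
\[
W\cdot V\geq\rk V+\sum_{i=1}^re_i(V)
\]
for every connection $V$ defined over $\overline{\C(\eta)}$.
\end{proposition}

\begin{proof}
For each $a\in\Pbb^1(k)$, list the composition factors of $W_a$ as $P_{a,1},\dots,P_{a,r}$, where a factor of rank $\rho$ is listed $\rho$ times. In case (i) of Lemma \ref{lem:moving}, use $r$ trivial connections instead at the point $a_0$ of the moving circle. For $V$ of rank $n$, put
\[
X_i(V)=\sum_a\frac{\delta(P_{a,i},V_a)}{\rk P_{a,i}}-2n.
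\]
Rank and irregularity are additive in exact sequences, and $\dim\Hom_\nabla$ is subadditive. Hence $\delta$ is superadditive in each argument, and $W\cdot V\geq\sum X_i(V)$.

In case (i), $V$ is nonsingular at $a_0$, so $\delta(W_{a_0},V_{a_0})=n\,\delta(W_{a_0},\mathbf 1)=n$. This point contributes nothing to the $X_i$, so we even have $W\cdot V\geq n+\sum X_i(V)$.

In case (ii), let $P$ be the factor carried by the moving circle, and $\rho$ its rank. It is remote from the formal type of $V$ at its point, since $c\notin\overline{\C(\eta)}$. Put $\epsilon_i=1/\rho$ if $P$ is one of the $P_{a,i}$, and $\epsilon_i=0$ otherwise, so that $\sum\epsilon_i=1$. In case (i), put all $\epsilon_i=0$.

In both cases it remains to find $e_i$ with $X_i(V)\geq\epsilon_in+e_i(V)$. Fix $i$. Call a point $a$ \emph{special} if $P_{a,i}$ has rank at least $2$ or is the moving factor. At the other points, $P_{a,i}$ is constant of rank one. By Lemma \ref{lem:local}, a special point contributes at least $n$ to $X_i(V)$, and at least $2n$ if $s(P_{a,i})>2$. The moving factor contributes a further $\epsilon_in$. There are three possibilities.
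\begin{itemize}
\item There is no special point. Then $X_i$ is itself a constant defect $e(\ell;\cdot)$, and we take $e_i=X_i$.
\item There are at least two special points, or one with $s>2$. Then we take $e_i=0$.
\item There is a single special point $b$, where the rank is one or $s<2$. Then we take $e_i=e_b(\ell;\cdot)$, with $\ell_a=P_{a,i}$ for $a\neq b$. If $P_{b,i}$ has rank at least $2$, let $\ell_b=\ell_{P_{b,i}}$. This is constant, since a moving term $ct^{-1}$ then has non-integer exponent. If $P_{b,i}$ is the moving factor and has rank one, let $\ell_b$ have exponential factor $q_0$. This is permitted because a term of slope $1$ does not affect $\varphi$.
\end{itemize}
In each case the required inequality follows from Lemma \ref{lem:local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}

A minimal connection is reduced, by Lemma \ref{lem:steps}. Conversely, let $V$ be reduced of rank $n$, and let $\Phi$ have a kernel $W$ of rank $r$. If $r=0$, then $\rk\Phi V=n$ by \eqref{eq:kernel} and \eqref{eq:rank}. If $r>0$, Proposition \ref{prop:key} gives
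\begin{equation}\label{eq:main}
\rk\Phi V=W\cdot V\geq n+\sum_ie_i(V)\geq n.
\end{equation}
This proves (1).

For (2), suppose that $\rk\Phi V=n$. We argue by induction on $r$. The case $r=0$ is Lemma \ref{lem:punctual}. Let $r>0$. Equality in \eqref{eq:main} forces $e_i(V)=0$ for \emph{every} $i$. Now apply the same proposition to $W'$, which also has rank $r$:
\[
0=W\cdot W'\geq r+\sum_ie_i(W').
\]
So $e_i(W')<0$ for \emph{some} $i$. The connection $W'$ is irreducible and not constant, so by Lemma \ref{lem:steps}(2) this $e_i$ is not of the form $e(\ell;\cdot)$ with $\ell$ resonant. It is therefore the defect of a constant elementary step $S$, and
\[
\rk SV=n,\qquad \rk SW=\rk SW'<r.
\]
The connection $SV$ is again minimal, and $\Phi S^{-1}$ has kernel $SW$. The induction hypothesis, applied to $SV$ and $\Phi S^{-1}$, completes the proof.\qed

\begin{remark}
If all the inequalities \eqref{eq:reduced} are strict, no step preserves the rank. Then $V$ itself is the only minimal connection of its orbit, up to Möbius transformations and twists.
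\end{remark}

\section{Minimal diagrams for general connections}

By Lemma \ref{lem:steps}(3), a convolution step that preserves the rank preserves the similarity class. So Theorem \ref{thm:normal}(2) has the following consequence.

\begin{corollary}\label{cor:chain}
Two minimal connections in one orbit are joined by a chain of minimal connections of that orbit, in which consecutive terms are either similar, or of the form $U,FU$ with $U$ balanced.
\end{corollary}

\subsection{Invariance of the lattice}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
If $U$ is full, Lemma \ref{lem:embed} and \eqref{eq:source} give an isometric embedding
\begin{equation}\label{eq:descent}
\Lambda(FU)\hookrightarrow Q(FU)=Q(U)\cong\Lambda(U)
\end{equation}
that preserves $\dd$.

Consider an optimal Fourier step of $V$ with defect $\leq0$. We claim that $L^{-1}\otimes V$ is full. Since $\varphi_b\geq n$, we have $\delta(\ell_a,V_a)\leq n$ for $a\neq b$. If the trivial part at $a$ vanished, $\Hom(\ell_a,V_a)$ would be tame and $\delta(\ell_a,V_a)$ would equal $n$. Changing the residue of $\ell_a$ would then lower $\delta$, against optimality. In particular, if $U$ is balanced then $U$ and $FU$ are both full, and \eqref{eq:descent} is an isomorphism.

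By Corollary \ref{cor:chain}, all minimal connections of an orbit therefore have the same pair $(\Lambda,\dd)$. By Theorem \ref{thm:normal}(1), the algorithm always ends at such a connection. This proves that $\Lambda_{\min}$ is well defined, and it proves (1) and (3).

For (2), reduce $V'$ by optimal steps of negative defect. In view of Lemma \ref{lem:embed}, it suffices to show that $\Lambda(SV)$ embeds in $\Lambda(V)$ for each such step. For a Fourier step this is \eqref{eq:descent}. For a convolution step, $L^{-1}\otimes V$ is full by Lemma \ref{lem:steps}(3), since the trivial parts of $SV$ are nonnegative. The connection $z^\lambda\otimes F(L^{-1}\otimes V)$ is also full, because its trivial part at $0$ is $n$. So \eqref{eq:descent} can be applied twice.
\end{proof}

\subsection{Uniqueness of the minimal diagram}

A \emph{balanced form} of $V$ is a balanced connection obtained from $V$ by a Möbius transformation and a twist. In a balanced connection, the trivial part at each finite point is a largest part on its circle, by optimality. So its modified profile is determined by its profile. Moreover, a tame twist can always make largest parts trivial at all finite points. It follows that \emph{the balanced forms of two similar minimal connections have the same set of modified profiles}.

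Say that $V$ is of \emph{cubic type} if, after a Möbius transformation and a twist, it is singular only at $\infty$, half of its exponential factors have slope $\leq1$, and the other half differ from $z^3$ by terms of slope $\leq1$.

\begin{lemma}\label{lem:forms}
Let $V$ be balanced and not of two-pole type. The modified profile of any balanced form of $V$ is obtained from that of $V$ by an affine change of $z$ and the addition of a polynomial to the exponential factors at $\infty$. This polynomial has degree at most $2$, unless $V$ is of cubic type.
\end{lemma}

\begin{proof}
A balanced form corresponds to a Fourier step $(b,\ell)$ of defect zero. Both this step and the step $(\infty,\mathbf 1)$ are optimal.

Suppose $b\neq\infty$, and put $R=\sum_{a\neq b,\infty}\delta_a$. Adding the two equalities in \eqref{eq:reduced} gives
\[
\varphi_b+\varphi_\infty+R+\sum_a\delta_a=4n.
\]
Since $\sum\delta_a\geq2n$, we get $R=0$ and $\varphi_b=\varphi_\infty=n$. Now $\delta_a=0$ means that $V_a$ becomes trivial after a twist, and $\varphi_a=n$ means that its slopes become $\leq1$. So $V$ is of two-pole type, which is excluded. Hence $b=\infty$.

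Suppose that $\ell_a$ has an exponential factor $q\neq0$ at some finite point $a$. We have $\delta_a\leq2n-\varphi_\infty\leq n$. The dimensions of $\Hom_\nabla(\mathbf 1,V_a)$ and $\Hom_\nabla(\ell_a,V_a)$ add up to at most $n$, so
\[
2\delta_a=\delta(\mathbf 1,V_a)+\delta(\ell_a,V_a)\geq n+\sum_v\bigl(\slope(v)+\slope(v-q)\bigr)\geq2n.
\]
Equality must hold throughout. So the slopes at $a$ are $\leq1$, we have $\varphi_\infty=n$, and $\delta_{a'}=0$ at the other finite points. Again $V$ would be of two-pole type.

Thus $\ell_a$ is tame at every finite point. By optimality, twisting by it does not change the size of the trivial part. This proves the first assertion.

Finally, let $q$ be the exponential factor of $\ell_\infty$, and suppose $\deg q\geq3$. Then
\[
4n\geq2\varphi_\infty=\sum_v\bigl(\max(1,\slope v)+\max(1,\slope(v-q))\bigr)\geq(1+\deg q)\,n.
\]
So $\deg q=3$ and $\varphi_\infty=2n$, and hence $\delta_a=0$ at all finite points. Each $v$ differs from $0$ or from $q$ by terms of slope $\leq1$, and $\varphi_\infty=2n$ forces $n/2$ factors of each kind. After an affine change of $z$, this is the cubic type.
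\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
In case (a), the chains of Corollary \ref{cor:chain} consist of similar connections. In the other cases, join a given minimal connection to a balanced one by such a chain. It is similar to the first balanced term of the chain, so it has a balanced form.

The connections $U$ and $FU$ have the same diagram and dimension vector. By Lemma \ref{lem:forms} and the remark after \eqref{eq:edges}, so do two similar balanced connections that are not of two-pole type. Following a chain now proves (b).

A balanced connection of rank $n$ satisfies
\begin{equation}\label{eq:balanced}
\varphi(\mathbf 1,V_\infty)+\sum_{a\neq\infty}\delta(\mathbf 1,V_a)=2n.
\end{equation}
This bounds its number of singularities and its slopes. So there are finitely many possible diagrams and shapes.

In case (c), follow a chain from any balanced connection until it first meets one of two-pole type. This shows that its diagram is that of a balanced connection $U$ of two-pole type. For $U$, comparing \eqref{eq:balanced} with \eqref{eq:reduced} gives $\delta_\infty\geq\varphi_\infty>0$. So $\infty$ is one of the two poles, $\varphi_\infty=n$, and $\delta_a=n$ at the other pole $a$. A tame point has $\delta_a<n$, so $U$ has a wild circle $I$ at $a$. Since $A_{II}\leq\alpha_I(\beta_I-1)$, formula \eqref{eq:edges} gives $B_{II}<0$. The last example of \S\ref{sec:examples} shows that the number of diagrams is unbounded.
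\end{proof}

\begin{remark}
In case (b), suppose also that no minimal connection is of cubic type, and fix a balanced $V$. By the last assertion of Lemma \ref{lem:forms}, the modified profiles of the balanced connections lie in one orbit of $\SL_2(\C)\ltimes\C^2$. So every minimal connection is similar to $A\cdot V$ for some $A\in\SL_2(\C)$. In other words, all minimal representations are readings of a single diagram, in the sense of \cite{D1,D2}.
\end{remark}

For graphs, the exceptional case disappears.

\begin{corollary}
Let $V,V'$ be reduced connections in the same orbit. Suppose that both are tame at finite distance, with a largest part as trivial part at each finite point. If $\Gamma(V)$ has no negative loop, then $\Gamma(V')=\Gamma(V)$.
\end{corollary}

\begin{proof}
In case (a), $V$ and $V'$ are similar. If $\End V$ is irregular at $\infty$, the Möbius transformation relating them fixes $\infty$, and the diagrams agree. Otherwise both diagrams are the star-shaped graph defined by the partitions.

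In the other cases, $V$ has a Fourier step of defect zero at some point $b$. Then $\delta_b\geq\varphi_b\geq n$, so $b$ is not tame and $b=\infty$. The trivial twist is optimal at finite points. So a polynomial twist makes $V$ balanced without changing its diagram, and the same holds for $V'$. Case (c) is excluded by the hypothesis on loops, and (b) applies.
\end{proof}

\subsection{Classification up to deformation}

Explicitly, two connections have the same shape if the following holds after discarding the points with $\delta_a=0$. There is a bijection between their singular points, and there are Galois-equivariant bijections $v\mapsto v'$ between their exponential factors, preserving the partitions and the slopes of all differences \cite{BDR}.

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Finiteness follows from Theorem \ref{thm:diagram} and \eqref{eq:balanced}. Let $V,V'$ have the same shape. We first show that for any unramified $q$ at a singular point of $V$, there is an unramified $q'$ with $\slope(w'-q')=\slope(w-q)$ for all exponential factors $w$.

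Let $s$ be the least of the slopes of the $w-q$, attained at $w=v$. Then $\slope(w-q)=\max(s,\slope(w-v))$ for all $w$. Let $\sigma$ be the generator of the Galois action, and $v'_{>s}$ the sum of the terms of $v'$ with exponent $>s$. It is unramified, because $\slope(\sigma v'-v')=\slope(\sigma v-v)\leq s$. If $s$ is a positive integer, take $q'=v'_{>s}+cx^{-s}$ with $c$ generic. Otherwise take $q'=v'_{>s}$. Only the case $s\notin\Z$ with $\slope(w-q)=s$ needs a check. There $\slope(\sigma w-w)=s$, so the same holds for $w'$, and $\slope(w'-q')=s$.

It follows that $V$ and $V'$ have the same numbers $\delta_a,\varphi_a$, and that each optimal family $\ell$ for $V$ has an optimal counterpart $\ell'$ for $V'$. The two Fourier steps give connections of the same shape. Indeed, the fission data of the circles $FI$ are determined by the fission data and slopes of the circles $I$ \cite{D2}, and the deleted parts are largest ones in both cases. If $e(\ell;V)<0$, then $\ell'$ is non-resonant by Lemma \ref{lem:steps}(2). The two convolution steps then give the same shape, by the description of the profile in the proof of that lemma.

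By Corollary \ref{cor:chain}, every minimal connection in the orbit of $V$ is reached from $V$ by such steps and by similarities. Hence $\mathfrak F(V)\subset\mathfrak F(V')$, and equality follows by symmetry. So $\mathfrak F$ is constant along the chains in the statement. Conversely, if $\mathfrak F(V)=\mathfrak F(V')$, the two orbits contain connections of the same shape.
\end{proof}

\section{Examples of minimal diagrams}\label{sec:examples}

\subsection*{Painlevé IV}
The generic reading of the triangle has rank $3$, with three circles $\cir{\lambda_iz^2}_\infty$. Here $\delta_\infty=6=2n$, so no middle convolution lowers the rank, although all circles are unramified. But $\varphi_\infty=5$, and a Fourier step gives rank $2$. So the second inequality in \eqref{eq:reduced} cannot be omitted. The rank $2$ connection has a balanced form whose diagram is the triangle, and the orbit falls under case (b).

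\subsection*{Doubly degenerate Painlevé III}
The rank is $2$, with circles $\cir{z^{1/2}}_\infty$ and $\cir{cz^{-1/2}}_0$. At both poles $\delta_a=3$ and $\varphi_a=2$. All inequalities \eqref{eq:reduced} are strict, so we are in case (a). The Cartan matrix found in \cite{D1} is $\bigl(\begin{smallmatrix}8&-6\\-6&4\end{smallmatrix}\bigr)$. The lattice $\Lambda_{\min}$ is the isotropic line spanned by $(1,1)$.

\subsection*{Orbits with many balanced diagrams}
Fix $1\leq N\leq n-2$. For $i+j=N$, say that a rank $n$ connection on $\C^*$ has \emph{type $(i,j)$} if its profile is as follows:
\begin{itemize}
\item at $0$, a circle with $\alpha=1$, $\beta=n-i$ and multiplicity one, and $i$ tame parts of size one;
\item at $\infty$, a circle with $\alpha=1$, $\beta=n-j$ and multiplicity one, and $j$ tame parts of size one.
\end{itemize}
Let $\theta=z\,d/dz$. Let $f,g$ be polynomials of degrees $n$ and $N$, the roots of $g$ being distinct modulo $\Z$. By its Newton polygons, the operator
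\[
z^{-1}+f(\theta)+zg(\theta)
\]
defines a connection $V$ of type $(0,N)$. It is irreducible, since $V_0$ is. From \eqref{eq:product} we get $V\cdot V=2n-4$, so it is not rigid.

For type $(i,j)$ we have $\varphi_0=\varphi_\infty=n$. Moreover $\delta_0=n$ if $i>0$ and $\delta_0=n+1$ if $i=0$, and likewise at $\infty$. So every such connection is reduced. If $i>0$, twist it so that one of the tame parts at $0$ is the trivial part. The result is balanced. By the stationary phase formula, its Fourier transform has type $(i-1,j+1)$ after the change $z\mapsto1/z$. Exchanging $0$ and $\infty$ gives the opposite move. So all types $(i,j)$ occur in the orbit of $V$.

In the balanced diagram of type $(i,j)$, only the two wild nodes carry loops. By \eqref{eq:edges}, their diagonal entries are
\[
-(n-i)(n-i+1)\qquad\text{and}\qquad-(n-j-1)(n-j).
\]
These determine the unordered pair $\{i-1,j\}$. The orbit therefore has at least $\lceil N/2\rceil$ distinct balanced diagrams, which completes the proof of Theorem \ref{thm:diagram}(c). By Theorem \ref{thm:lattice}, they all have the same root lattice.

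The Mellin transform of the operator above is a difference operator of order $2$. Nevertheless, by Theorem \ref{thm:normal}, no sequence of basic operations brings the rank of $V$ below $n$.

\appendix

\section{The local inequality}\label{app:local}

We prove Lemma \ref{lem:local}. Part (3) is immediate, since $\Hom_\nabla(P,H)=0$ and all slopes of $\Hom(P,H)$ are at least $1$.

For (1) and (2), the left sides are superadditive in $H$ and the right sides are additive. So we may assume that $H$ is irreducible. After a twist we may assume that $\ell_P$ is trivial, so that $q$ has non-integer slope $s=s(P)$. Let $\nu\geq2$ be the denominator of $s$; it divides $\rho$. Let $q_1,\dots,q_\rho$ be the conjugates of $q$, and let $v$ be an exponential factor of $H$. The Galois group is transitive on the exponential factors of $H$, so
\[
D:=\frac{\delta(P,H)}{\rho n}=1+\frac1\rho\sum_{j=1}^\rho\slope(q_j-v)-\frac{\dim\Hom_\nabla(P,H)}{\rho n}.
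\]
The last term is $1/\rho^2$ if $H\cong P$, and zero otherwise. Put $E=\max(1,\slope v)$ if $s<2$, and $E=2$ if $s>2$. We must show that $D\geq E$, and that $D\geq E+1/\rho$ in the remote case.

Suppose first that $v$ does not share its leading term with any $q_j$. Then $D=1+\max(s,\slope v)$. Since $s\geq1/\rho$, this is at least $E+1/\rho$.

Otherwise $\slope v=s$. Exactly $\rho/\nu$ of the $q_j$ have the same leading term as $v$, and for the others $\slope(q_j-v)=s$. Put
\[
T=1+\Bigl(1-\frac1\nu\Bigr)\Bigl(s-\frac1\nu\Bigr).
\]
Since $1/\rho^2\leq1/\nu^2\leq(1-1/\nu)/\nu$, we always have
\[
D\geq1+\Bigl(1-\frac1\nu\Bigr)s-\frac1{\rho^2}\geq T.
\]
In the remote case $H\not\cong P$, and all the slopes of the $q_j-v$ are at least $1/\rho$. Then
\[
D\geq1+\Bigl(1-\frac1\nu\Bigr)s+\frac1{\nu\rho}=1+\frac1\rho+\Bigl(1-\frac1\nu\Bigr)\Bigl(s-\frac1\rho\Bigr)\geq T+\frac1\rho.
\]
It remains to check that $T\geq E$. Clearly $T\geq1$. The inequality $T\geq s$ is equivalent to $s-1/\nu\leq\nu-1$. For $s<2$ this holds because $s-1/\nu\leq2(\nu-1)/\nu$. For $s>2$ we have $s-1/\nu\geq2$, and hence $T\geq2$.\qed

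\section{Operations with punctual kernel}\label{app:kernel}

We prove Lemma \ref{lem:punctual}. Put $\Psi=\Phi^{-1}$ and $K=\C(\xi)$. The idea is that $\Psi$ is the integral transform with kernel $\Psi\Delta_\xi$, up to rigid error terms.

\subsection*{Exact versions of the operations}
A Möbius transformation or twist $g$ is an equivalence between $D$-modules on $\A^1\smallsetminus Z$ and on $\A^1\smallsetminus Z'$, for suitable finite sets $Z,Z'\subset\C$. For an $A_1$-module $N$, let $g^\sharp N$ be the $A_1$-module obtained by localising away from $Z$ and applying $g$. The functor $g^\sharp$ is exact and commutes with direct limits. If $N$ is simple holonomic and not supported on $Z$, then $gN\subset g^\sharp N$, with quotient supported on $Z'$. Put $F^\sharp=F$, and define $\Psi^\sharp$ by composition.

Call an $A_1$-module \emph{negligible} if it is a union of holonomic submodules all of whose composition factors are rigid. Since $A_1$ is noetherian, these modules form a Serre subcategory. It contains all $\C[z]$-torsion modules, and it is stable under $F$ and the $g^\sharp$. Write $\sim$ for isomorphism in the quotient category. If $M$ is a non-rigid irreducible connection, then $\C(z)\otimes_{\C[z]}M\sim M$ and $\Psi^\sharp M\sim\Psi M$. Two non-rigid simple modules that are isomorphic in the quotient category are isomorphic.

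\subsection*{Families}
A \emph{family} is a $K\otimes A_1$-module with an operator $\partial_\xi$ that commutes with $A_1$ and satisfies the Leibniz rule over $K$. The module $\Delta_\xi$ comes from the family $K[z,(z-\xi)^{-1}]/K[z]$.

The functors $F$ and $g^\sharp$ act on families. Let $\mathcal N$ be a family that is holonomic and absolutely simple over $K\otimes A_1$, and not supported on $Z$. The operator $\partial_\xi$ induces a $K\otimes A_1$-linear map $g\mathcal N\to g^\sharp\mathcal N/g\mathcal N$. This map vanishes, since its target is supported on $Z'$ and its simple source is not. So $g\mathcal N$ is again a family. By induction, $W=\Psi\Delta_\xi$ comes from a family.

Now regard $M$ as a connection over $K$, in the variable $\xi$. For a family $\mathcal N$, define the $A_1$-module
\[
\mathcal T(\mathcal N)=\coker\bigl(\partial_\xi\colon M\otimes_K\mathcal N\to M\otimes_K\mathcal N\bigr).
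\]
The functor $\mathcal T$ commutes with $F$ and with $g^\sharp$. By the snake lemma, the kernel and cokernel of $\mathcal T(g\mathcal N)\to\mathcal T(g^\sharp\mathcal N)$ are supported on $Z'$. Therefore
\begin{equation}\label{eq:transform}
\mathcal T(W)\sim\Psi^\sharp\,\mathcal T(\Delta_\xi).
\end{equation}
We have $\Delta_\xi=K[\partial_z]u$, with $zu=\xi u$ and $\partial_\xi u=-\partial_zu$. So $\mathcal T(\Delta_\xi)$ is the connection $M$ in the variable $z$, and the right side of \eqref{eq:transform} is $\sim\Psi M$.

\subsection*{End of the proof}
Suppose that $W$ is punctual. It is then supported at a point $\mu\in K$. Any automorphism of $k$ fixing $\C(\mu)$ preserves the isomorphism class of $\Phi\Delta_\mu=\Delta_\xi$, and so fixes $\xi$. Hence $\C(\mu)=K$, and $\mu$ is a Möbius transformation of $\xi$.

The kernel $R$ of $z-\mu$ on $W$ is a line over $K$, with the connection $\partial_\xi+\mu'\partial_z$. As a family, $W=R\otimes_K\Delta_\mu$. The computation of $\mathcal T(\Delta_\xi)$, after the change of variable $\mu$, gives $\mathcal T(W)\cong\mu_*(R\otimes M)$. So $\Psi M\sim\mu_*(R\otimes M)$. Both are non-rigid irreducible connections, so they are isomorphic. Since $\mu$ and $R$ do not depend on $M$, the operation $\Psi$ is a twist followed by a Möbius transformation, and so is its inverse $\Phi$.\qed

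\end{document}
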